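\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\SFl}{\mathrm{SFl}}
\newcommand{\Pl}{\operatorname{Pl}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\ct}{\operatorname{ev}_0}
\newcommand{\slide}[1]{\mathfrak F_{#1}}
\newcommand{\glide}[1]{\mathcal G_{#1}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
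\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\sE}{\mathsf E}
\newcommand{\sR}{\mathsf R}
\newcommand{\sS}{\mathsf S}

\title{The slide variety and equivariant positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a subvariety of the flag variety, cut out by Pl\"ucker coordinates, with an affine paving whose dual basis in cohomology is the fundamental slide basis of Assaf--Searles. In $K$-theory the dual basis is the glide basis of Pechenik--Searles. The torus action yields double versions of both families. We prove that these multiply positively, in the sense of Graham and of Anderson--Griffeth--Miller respectively, and that double Schubert and double Grothendieck polynomials expand positively into them.
\end{abstract}

\maketitle

\section{Introduction}

The positivity properties of Schubert polynomials $\mathfrak S_w$ and Grothendieck polynomials $\mathfrak G_w$ come from the paving of the flag variety by Schubert cells $\mathring X^w$. The first family is dual to the classes of the closures $X^w$, and the second to the ideal sheaves $\cI^w\subset\mathcal O_{X^w}$ of their boundaries. Because the cells are stable under a torus, both families have double versions. These again multiply positively, by theorems of Graham \cite{Gra01} and Anderson--Griffeth--Miller \cite{AGM}.

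The fundamental slide polynomials $\slide a$ of Assaf--Searles \cite{AS17} and the glide polynomials $\glide a^{(\beta)}$ of Pechenik--Searles \cite{PS19} behave as though they had a similar origin. Each is a basis of the polynomial ring with positive structure constants, and Schubert and Grothendieck polynomials expand positively into them. These facts were proved combinatorially, and to our knowledge no variety accounting for them has been found. For glides this absence is noted in \cite{NST26}. Smirnov--Tutubalina \cite{ST} related both families to subdivisions of subword complexes, and varieties are known for several neighboring bases. Monomial quasisymmetric functions are dual to the cells of a James reduced product \cite{PSat}. Forest polynomials are dual to the cells of the quasisymmetric flag variety \cite{BGNST2}, with an equivariant theory in \cite{BGNST1} and a $K$-theoretic one in \cite{NST26}. The forest basis contains the fundamental quasisymmetric polynomials, but it is in general coarser than the slide basis.

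In this paper we construct the missing variety. The \emph{slide variety} $\SFl$ lies in the variety of flags $V_1\subset\cdots\subset V_n\subset\CC^N$ and is defined by the vanishing of Pl\"ucker coordinates. It has a paving indexed by weak compositions of length $n$,
$$\SFl=\bigsqcup_a\mathring X(a),\qquad \mathring X(a)\cong\mathbb A^{|a|},$$
in which any given $a$ appears once $N$ is large. Writing $X(a)$ for the closure of a cell and $\cI_a$ for the ideal sheaf of its boundary, we prove that
$$\int_{X(a)}\slide b=\chi\bigl(\glide b^{(-1)}\cdot[\cI_a]\bigr)=\delta_{a,b}.$$
It follows that the quasi-Yamanouchi pipe dreams of \cite{AS17,PS19} compute the Schubert expansions of $[X(a)]$ and $[\cI_a]$.

The cells are torus-stable, so the same duality defines \emph{double slide polynomials} $\slide a(x;y)$ and \emph{double glide polynomials} $\glide a(z;t)$. We show that
$$\glide b(z;t)\,\glide{b'}(z;t)=\sum_a(-1)^{|a|-|b|-|b'|}\,c_{b,b'}^a\,\glide a(z;t)\quad\text{with}\quad c^a_{b,b'}\in\NN\Bigl[\frac{t_2}{t_1}-1,\frac{t_3}{t_2}-1,\ldots\Bigr],$$
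and that double Grothendieck polynomials have an expansion of the same kind. Taking lowest-order terms shows that products of double slide polynomials, as well as double Schubert polynomials, are Graham-positive in the double slide basis. The transversality arguments available for flag varieties do not apply to products on the reducible variety $\SFl$. We instead count lattice points in real translates of moment polytopes.

\section{Background}

We write $[n]=\{1,\ldots,n\}$ and $\NN=\{0,1,2,\ldots\}$. For a weak composition $a$ we put
$$|a|=\sum_i a_i,\qquad \ex(a)=\sum_i\max(a_i-1,0).$$
We fix $n\ge1$, and weak compositions have length $n$ unless another length is specified. Our reference for toric varieties is \cite{CLS}.

\subsection{Slide and glide polynomials}

Let $\beta$ be an integer parameter.

\begin{defn}
Let $b$ be a weak composition of any length, and let $r_1\le\cdots\le r_k$ be the sequence containing $b_i$ copies of $i$. A \emph{filling} of $b$ is a sequence of nonempty sets $S_j\subset[r_j]$, $1\le j\le k$, such that $\max S_j\le\min S_{j+1}$, with strict inequality when $r_j<r_{j+1}$. We say that $S_j$ lies in row $r_j$. The \emph{glide polynomial} is
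$$\glide b=\glide b^{(\beta)}=\sum_{\text{fillings of }b}\ \prod_{j=1}^k\Bigl(\beta^{|S_j|-1}\prod_{i\in S_j}x_i\Bigr),$$
and the \emph{slide polynomial} is $\slide b=\glide b^{(0)}$.
\end{defn}

The definition in \cite{PS19} uses two-colored compositions. To translate, take the content of a filling and color its $i$th entry red if $i$ is a nonminimal element of some $S_j$; compare \cite[Section 3]{PS19}. By \cite[Section 2]{PS19}, the $\glide b$ with $b$ of length $n$ are a basis of $\ZZ[x_1,\ldots,x_n]$, and
\begin{equation}\label{eq:qpd}
\mathfrak G_w=\sum_a(-1)^{|a|-\ell(w)}q_w^a\,\glide a^{(-1)},
\end{equation}
where $q^a_w$ counts the quasi-Yamanouchi pipe dreams for $w$ of weight $a$.

\subsection{Flags and torus orbits}

Fix $N\ge n+1$, and let $\Fl$ be the variety of flags $V_1\subset\cdots\subset V_n\subset\CC^N$ with $\dim V_p=p$. It carries the line bundles $\cL_p=V_p/V_{p-1}$. We represent a flag by an $n\times N$ matrix whose first $p$ rows span $V_p$. For a $p$-element set $S$, let $\Delta_S$ be the minor in the first $p$ rows and the columns $S$.

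The fixed points of $T=(\CC^*)^N$ are indexed by \emph{words} $w=w_1\cdots w_n$ of distinct letters from $[N]$. We regard a word as a permutation by appending the unused letters in increasing order. Put $\Pl_w=\prod_p\Delta_{\{w_1,\ldots,w_p\}}$. Each point of the Schubert cell $\mathring X^w$ has a unique \emph{echelon matrix}, whose $p$th row has a $1$ in column $w_p$, zeros to its right, and zeros in columns $w_1,\ldots,w_{p-1}$. The boundary $X^w\setminus\mathring X^w$ is the zero set of $\Pl_w$ on $X^w$. It is a union of cells indexed by lexicographically smaller words.

Call $\lambda\in\ZZ^n$ \emph{strict} if $\lambda_1>\cdots>\lambda_n>\lambda_{n+1}\coloneqq0$. Put $\cL^\lambda=\bigotimes_p\cL_p^{\otimes\lambda_p}$ and $w\lambda=\sum_p\lambda_p\varepsilon_{w_p}$, where $\varepsilon_1,\ldots,\varepsilon_N$ is the standard basis of $\ZZ^N$.

\begin{fact}[\cite{GS87,How07}]\label{fact:orbit}
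Let $Z=\overline{T\cdot V}\subset\Fl$. Then $Z$ is normal, and its fixed points are the words $w$ with $\Pl_w(V)\ne0$. For strict $\lambda$, the pair $(Z,\cL^{-\lambda})$ is the polarized toric variety of
$$P_Z(\lambda)=\sum_{p=1}^n(\lambda_p-\lambda_{p+1})\operatorname{conv}\Bigl\{\sum_{i\in S}\varepsilon_i\Bigm| |S|=p,\ \Delta_S(V)\neq0\Bigr\}.$$
The vertices of this polytope are the $w\lambda$ with $w\in Z^T$, and its lattice points are the negatives of the weights of $H^0(Z,\cL^{-\lambda})$.
\end{fact}

In particular $Z$ is Cohen--Macaulay with rational singularities, and the normal fan of $P_Z(\lambda)$ does not depend on $\lambda$. We will also use \emph{unimodularity}: a linearly independent set of roots $\varepsilon_i-\varepsilon_j$ is a basis for the lattice of integer points in its real span.

\section{The slide variety}

\subsection{Definition of the slide variety}

To a weak composition $a$ we attach integers $c_p$ and $m_p$ by
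$$c_1=1,\qquad c_{p+1}=\begin{cases}c_p&a_p=1,\\p+1&a_p\ne1,\end{cases}\qquad m_p=n+1+\ex(a_1,\ldots,a_p).$$
The \emph{$p$th list} of $a$ is the increasing sequence
$$c_p,\quad p+1,\quad m_{p-1}+1,\quad m_{p-1}+2,\quad\ldots,$$
which depends only on $a_1,\ldots,a_{p-1}$. Let $J_p$ be the set of its first $a_p+1$ terms, and let $w_p=\max J_p$. Thus $w_p$ is $c_p$, $p+1$ or $m_p$ according as $a_p=0$, $a_p=1$ or $a_p\ge2$.

By induction on $p$, the letters $w_1,\ldots,w_{p-1}$ lie in $([p]\setminus\{c_p\})\cup\{n+2,\ldots,m_{p-1}\}$, so none of them occurs in the $p$th list. Hence $w(a)=w_1\cdots w_n$ has distinct letters. These lie in $[N]$ exactly when $a$ belongs to
$$\mathcal A=\{a\mid \ex(a)\le N-n-1\}.$$
The first $p$ letters of $w(a)$ determine $a_1,\ldots,a_p$, and $a\mapsto w(a)$ preserves lexicographic order.

\begin{defn}
The words $w(a)$ with $a\in\mathcal A$ are the \emph{slide words}. The \emph{slide variety} is the reduced subvariety
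$$\SFl=\{V\in\Fl\mid \Pl_w(V)=0\text{ whenever $w$ is not a slide word}\}.$$
The \emph{slide cell} $\mathring X(a)\cong\mathbb A^{|a|}$ consists of the points of $\mathring X^{w(a)}$ whose echelon matrix has its $p$th row supported on $J_p$ for every $p$. We write $X(a)$ for its closure and $\cI_a\subset\mathcal O_{X(a)}$ for the ideal sheaf of the reduced boundary $X(a)\setminus\mathring X(a)$.
\end{defn}

Vanishing loci of this form, with noncrossing partitions in place of slide words, are the subject of \cite{BGNST2,BGST}.

\begin{eg}
For $a=(1,3,2)$ we have $J_1=\{1,2\}$, $J_2=\{1,3,5,6\}$ and $J_3=\{3,4,7\}$. So $w(a)=267$, and $\mathring X(a)$ consists of the matrices
$$\begin{bmatrix}*&1&0&0&0&0&0\\ *&0&*&0&*&1&0\\0&0&*&*&0&0&1\end{bmatrix}.$$
\end{eg}

\begin{thm}\label{thm:paving}
We have $\SFl=\bigsqcup_{a\in\mathcal A}\mathring X(a)$. With the cells taken in lexicographic order, this is an affine paving.
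\end{thm}

\subsection{Proof of Theorem~\ref{thm:paving}}

We first resolve $X(a)$ by a tower of projective bundles $Y(a)=Y_n\to\cdots\to Y_0=\mathrm{pt}$. Let $U_p$ be the span of the $e_u$ with $m_{p-1}<u\le m_p$, and let $E_p=\langle e_1,\ldots,e_{p+1}\rangle\oplus U_1\oplus\cdots\oplus U_p$. The variety $Y_{p-1}$ will carry bundles $V_1\subset\cdots\subset V_{p-1}\subset E_{p-1}$ and a line subbundle $\cC_p\subset E_{p-1}/V_{p-1}$, starting from $\cC_1=\CC e_1$.

If $a_p>0$, let $Y_p$ parametrize the choice of two lines
$$\cM_p\subset\cC_p\oplus U_p,\qquad \cL_p\subset\cM_p\oplus\CC e_{p+1}.$$
This is a $\mathbb P^1$-bundle over a $\mathbb P^{a_p-1}$-bundle over $Y_{p-1}$. If $a_p=0$, let $Y_p=Y_{p-1}$ and $\cL_p=\cM_p=\cC_p$. In both cases let $V_p$ be the preimage of $\cL_p\subset E_p/V_{p-1}$, and set
$$\cC_{p+1}=(\cM_p\oplus\CC e_{p+1})/\cL_p.$$
The flag $V_\bullet$ gives an equivariant morphism $\pi:Y(a)\to\Fl$.

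When $a_p>0$, the coordinate function $e_{w_p}^*$ vanishes on $E_{p-1}$. It therefore induces a section $\sigma_p$ of $\cL_p^{-1}$ on the image of $\pi$. Let $\sigma$ be the product of these sections.

\begin{lem}\label{lem:tower}
The map $\pi$ restricts to an isomorphism from $\{\sigma\ne0\}$ onto $\mathring X(a)$, and its image is $X(a)$. Every fixed point of $X(a)$ is a slide word.
\end{lem}

\begin{proof}
We show by induction that on $\{\sigma\neq0\}$ the line $\cC_p$ is spanned by the image of $e_{c_p}$, and we describe $\cL_p$ along the way.
\begin{itemize}
\item If $a_p=0$, then $\cL_p$ is spanned by $e_{c_p}$ and $\cC_{p+1}$ by $e_{p+1}$.
\item If $a_p=1$, then $\sigma_p\ne0$ says that $\cL_p$ is spanned by $e_{p+1}+\zeta e_{c_p}$ for some $\zeta\in\CC$. The quotient $\cC_{p+1}$ is spanned by $e_{c_p}$.
\item If $a_p\ge2$, then $\sigma_p\ne0$ says that $\cM_p$ is spanned by a vector $v\in\CC e_{c_p}\oplus U_p$ with $e_{m_p}$-coordinate $1$, and $\cL_p$ by some $v+\zeta e_{p+1}$. The quotient $\cC_{p+1}$ is spanned by $e_{p+1}$.
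\end{itemize}
In each case the parameters are precisely the free entries in the $p$th row of $\mathring X(a)$. Since $Y(a)$ is irreducible and projective, this proves the first assertion.

A fixed point $w'$ of $X(a)$ lifts to a fixed point of $Y(a)$, where all of our lines are coordinate lines. We claim that $w'_1\cdots w'_{p-1}$ is the beginning of a slide word $w(a')$, and that $\cC_p$ is spanned by an $e_u$ with $u=c_p'$ or $u>m'_{p-1}$. Here primes denote the data of $a'$. The claim is clear for $p=1$.

Assume it for $p$. We have $m'_{p-1}\le m_{p-1}$ because $V_{p-1}\subset E_{p-1}$. Hence $\cM_p$ is also spanned by an $e_u$ with $u=c_p'$ or $u>m'_{p-1}$. Now $w'_p$ is $u$ or $p+1$, and both belong to the $p$th list of $a'$. If $w_p'=u$, then $a_p'\ne1$, so $c'_{p+1}=p+1$, and $\cC_{p+1}$ is spanned by $e_{p+1}$. If $w'_p=p+1$, then $c'_{p+1}=c'_p$ and $m'_p=m'_{p-1}$, and $\cC_{p+1}$ is spanned by $e_u$. The claim follows for $p+1$ in both cases.
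\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paving}]
Lemma~\ref{lem:tower} and Fact~\ref{fact:orbit} give $\mathring X(a)\subset\SFl$. Conversely, let $V\in\SFl\cap\mathring X^w$. As $\Pl_w(V)\ne0$, we have $w=w(a)$ for some $a$. Suppose that row $p$ of the echelon matrix has a nonzero entry in column $u<w_p$. Up to sign this entry is $\Delta_{\{w_1,\ldots,w_{p-1},u\}}(V)$. Adding one independent column at a time, we extend $w_1\cdots w_{p-1}u$ to a word $w'$ with $\Pl_{w'}(V)\ne0$. Then $w'$ is a slide word, so $u$ belongs to the $p$th list of $a$, and hence to $J_p$. Thus $V\in\mathring X(a)$.

The slide cells are therefore the nonempty intersections of $\SFl$ with Schubert cells. In particular, every lexicographically initial union of them is closed.
\end{proof}

The closure of a slide cell need not be a union of slide cells. For instance, the surface $X(2,0,0)$ contains the fixed point $253=w(1,2,0)$.

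\subsection{Toric structure}

The coordinate functions on $\mathring X(a)$ have weights
\begin{equation}\label{eq:roots}
\gamma_{p,u}=\varepsilon_{w_p}-\varepsilon_u\qquad(1\le p\le n,\ u\in J_p\setminus\{w_p\}).
\end{equation}
The set $J_p$ meets $J_1\cup\cdots\cup J_{p-1}$ in at most the element $c_p$. So the edges $\{w_p,u\}$ form a forest, and these roots are linearly independent. It follows that $X(a)$ is an orbit closure, and that every $T$-stable irreducible closed subvariety $Z\subset\SFl$ is the closure of a coordinate subspace of a unique cell $\mathring X(a)$. We call $Z$ a \emph{face} and $w(a)$ its \emph{center}.

Let $t_i$ be the character of $T$ on $\CC e_i$.

\begin{prop}\label{prop:ideal}
There is an equivariant isomorphism $\cI_a\cong\bigotimes_{p:\,a_p>0}(t_{w_p}^{-1}\cL_p)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:tower} the zero set of $\sigma$ on $X(a)$ is the boundary, so we must show that its zero scheme is reduced. On $Y(a)$, the divisor of $\sigma_p$ is $\{\cL_p=\cM_p\}$ if $a_p=1$. If $a_p\ge2$, it is the sum of $\{\cL_p=\CC e_{p+1}\}$ and $\{e_{m_p}^*(\cM_p)=0\}$. These are distinct prime divisors as $p$ varies. Since $X(a)$ is normal and $\pi$ is proper and birational, $\sigma$ vanishes to order one along each boundary divisor of $X(a)$. A Cartier divisor on a normal variety has no embedded components, so we are done.
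\end{proof}

\section{Glide extractors}

We next find operators which read off coefficients in the glide basis. For $f\in\ZZ[x_1,\ldots,x_{p+1}]$, the Bergeron--Sottile substitutions \cite{BS98} are
$$\sR_{p+1}f=f(x_1,\ldots,x_p,0),\qquad \sR_pf=f(x_1,\ldots,x_{p-1},0,x_p).$$
Let $\sS_pg=(g-g|_{x_p=0})/x_p$.

\begin{defn}
Define $\sE_p^r:\ZZ[x_1,\ldots,x_{p+1}]\to\ZZ[x_1,\ldots,x_p]$ by
$$\sE_p^0=\sR_{p+1},\qquad \sE_p^r=(1+\beta x_p)\,(\sS_p)^r\,(\sR_{p+1}-\sR_p)\quad(r\ge1).$$
The \emph{glide extractor} of $a$ is $\sE_a=\sE_1^{a_1}\cdots\sE_n^{a_n}$.
\end{defn}

Write $\ct$ for the constant term.

\begin{thm}\label{thm:extract}
For all weak compositions $a$ and $b$ we have $\ct\sE_a\glide b=\delta_{a,b}$.
\end{thm}

At $\beta=0$ these functionals are the slide extractors of Nadeau--Spink--Tewari \cite{NST25}. The twist by $1+\beta x_p$ is theirs as well: $\sE^1_p$ is one of the two operators from which the extractors of \cite[Section 4]{NST26} are built.

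Let $I_p$ be the span of the $\glide b$ for which $b$ has length $p$ and $b_p>0$.

\begin{lem}\label{lem:rows}
Let $p\geq 1$ and $r,m\ge0$.
\begin{enumerate}
\item We have $\sE_p^r I_{p+1}\subset I_p$.
\item If $b'$ has length $p-1$, then $\sE_p^r\glide{(b',m)}\equiv\delta_{r,m}\glide{b'}\pmod{I_p}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $b$ have length $p+1$ with $b_{p+1}>0$. In a filling of $b$ avoiding $p+1$, the letter $p$ can occur only in row $p+1$. Replacing it by $p+1$ gives a bijection onto the fillings avoiding $p$. Hence $\sR_{p+1}\glide b=\sR_p\glide b$, and $\sE_p^r\glide b=0$ for $r\ge1$.

For $r=0$, first suppose that $b$ has no zero entry. Then every filling uses $p+1$, so $\sR_{p+1}\glide b=0$. Otherwise let $b_q$ be the last zero entry. A filling avoids $p+1$ exactly when row $i$ has entries at most $i-1$ for all $i>q$. So $\sR_{p+1}\glide b$ is the glide polynomial of the composition obtained by deleting $b_q$, which lies in $I_p$.

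(2) The case $r=0$ is immediate. Put $G_j=\glide{(b',j)}$ and $g_j=G_j|_{x_p=0}$. The last set of a filling of $(b',j)$ either equals $\{p\}$, omits $p$, or properly contains $\{p\}$. Accordingly
$$G_j=x_pG_{j-1}+(1+\beta x_p)g_j\qquad(j\ge1).$$
Since $G_0=\glide{b'}$ and the $g_j$ do not involve $x_p$, we get $(\sS_p)^rG_m=G_{m-r}+\beta g_{m-r+1}$ for $1\le r\le m$, and $(\sS_p)^rG_m=0$ for $r>m$. Using the recursion once more,
$$\sE_p^rG_m=(1+\beta x_p)(G_{m-r}+\beta g_{m-r+1})=G_{m-r}+\beta G_{m-r+1}\qquad(1\le r\le m).$$
As $G_j\in I_p$ for $j\ge1$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extract}]
Lemma~\ref{lem:rows} and descending induction on $p$ give
$$\sE_p^{a_p}\cdots\sE_n^{a_n}\glide b\equiv\delta_{a_p,b_p}\cdots\delta_{a_n,b_n}\,\glide{(b_1,\ldots,b_{p-1})}\pmod{I_p}.$$
Take $p=1$, and note that $\ct$ vanishes on $I_1$.
\end{proof}

\section{Cohomology and $K$-theory}

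We interpret $x_p$ as $c_1(\cL_p^{-1})$ in cohomology and as $1-[\cL_p]$ in $K$-theory. Under these conventions the glide extractors compute pushforwards along the tower $Y(a)$. We carry out the computation equivariantly, as this will be needed in the next section.

Let $R=\ZZ[t_1^{\pm1},t_2^{\pm1},\ldots]$ and $z_p=[\cL_p]$. For $f\in R[z_1,\ldots,z_n]$ put
$$\chi_a(f)=\chi_T\bigl(X(a),f\cdot[\cI_a]\bigr)\in R.$$
This does not depend on $N$, so it is defined for every weak composition $a$. For a polynomial $g$ in one variable, write
$$g[\zeta_0,\ldots,\zeta_s]=\sum_i\frac{g(\zeta_i)}{\prod_{j\ne i}(\zeta_i-\zeta_j)},$$
a polynomial in the $\zeta_i$ of degree at most $\deg g-s$.

\begin{prop}\label{prop:push}
To compute $\chi_a(f)$, apply the following operations for $p=n,\ldots,1$, and then set $z_1=t_1$. We display only the dependence on $z_p$ and $z_{p+1}$.
\begin{itemize}
\item If $a_p=0$, replace $f(z_p,z_{p+1})$ by $f(z_p,t_{p+1})$.
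\item If $a_p=r>0$, write $J_p\setminus\{c_p\}=\{u_1<\cdots<u_r\}$ and $g(\zeta)=f(\zeta,t_{p+1})-f(t_{p+1},\zeta)$. Replace $f$ by
$$(-1)^r\,z_p\,t_{u_1}\cdots t_{u_{r-1}}\;g[z_p,t_{u_1},\ldots,t_{u_r}].$$
\end{itemize}
The same procedure computes the equivariant integral over $X(a)$, if $z_p$ and $t_i$ are replaced by $x_p=c_1^T(\cL_p^{-1})$ and $y_i=c_1^T(t_i^{-1})$ and the prefactor $(-1)^rz_pt_{u_1}\cdots t_{u_{r-1}}$ is omitted.
\end{prop}

\begin{proof}
As $X(a)$ has rational singularities, Proposition~\ref{prop:ideal} and the projection formula give
$$\chi_a(f)=\chi_T\Bigl(Y(a),\,f\prod_{a_p>0}t_{w_p}^{-1}[\cL_p]\Bigr).$$
We push forward along $Y_p\to Y_{p-1}$. Here $z_{p+1}$ stands for $[\cC_{p+1}]$ in the input, and $z_p$ stands for $[\cC_p]$ in the output. The case $a_p=0$ is clear.

On the projective bundle of lines in a sum of line bundles $\zeta_0,\ldots,\zeta_s$, a class pushes forward to the sum over $i$ of its restriction to the $i$th section divided by $\prod_{j\ne i}(1-\zeta_i/\zeta_j)$. Apply this first to the choice of $\cL_p$. Since $g(t_{p+1})=0$, it sends
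$$[\cL_p]\,f([\cL_p],[\cC_{p+1}])\longmapsto-t_{p+1}[\cM_p]\;g\bigl[[\cM_p],t_{p+1}\bigr].$$
Applied to the choice of $\cM_p$, it sends $[\cM_p]\,h([\cM_p])$ to $(-1)^{r-1}z_pt_{u_2}\cdots t_{u_r}\,h[z_p,t_{u_2},\ldots,t_{u_r}]$ for any polynomial $h$. Composing the two steps, and using $u_1=p+1$ and $u_r=w_p$, gives the formula. In cohomology the pushforward along such a bundle is the divided difference itself.
\end{proof}

\begin{thm}\label{thm:duality}
For all weak compositions $a$ and $b$,
$$\int_{X(a)}\slide b=\delta_{a,b}\qquad\text{and}\qquad\chi\bigl(X(a),\glide b^{(-1)}\cdot[\cI_a]\bigr)=\delta_{a,b}.$$
\end{thm}

\begin{proof}
Set $y_i=0$, $t_i=1$ and $z_p=1-x_p$ in Proposition~\ref{prop:push}. The divided difference at $x_p$ and $r$ copies of $0$ is $(\sS_p)^r$. So the $p$th operation becomes $\sE_p^{a_p}$, with $\beta=0$ in cohomology and $\beta=-1$ in $K$-theory. Now apply Theorem~\ref{thm:extract}.
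\end{proof}

\begin{cor}
There is a ring isomorphism
$$H^\bullet(\SFl)\cong\ZZ[x_1,\ldots,x_n]\big/\operatorname{span}_\ZZ\{\slide b\mid\ex(b)\ge N-n\}.$$
Moreover, in the homology and the $K$-theory of $\Fl$ respectively,
$$[X(a)]=\sum_{\ell(w)=|a|}q_w^a\,[X^w],\qquad[\cI_a]=\sum_w(-1)^{|a|-\ell(w)}q_w^a\,[\cI^w].$$
\end{cor}

\begin{proof}
By Theorem~\ref{thm:paving}, the homology of $\SFl$ is free on the classes $[X(a)]$ with $a\in\mathcal A$, and its cohomology is the dual group. Theorem~\ref{thm:duality} then shows that the polynomial ring surjects onto $H^\bullet(\SFl)$ with the stated kernel. The coefficient of $[\cI^w]$ in $[\cI_a]$ is $\chi(\mathfrak G_w\cdot[\cI_a])$, which we read off from \eqref{eq:qpd}. The argument in homology uses the lowest degree part of \eqref{eq:qpd}.
\end{proof}

\begin{eg}
The Schubert polynomials containing $\slide{200}=x_1^2$ are $\mathfrak S_{3124}=\slide{200}$ and $\mathfrak S_{2143}=\slide{200}+\slide{101}$. Therefore $[X(2,0,0)]=[X^{3124}]+[X^{2143}]$.
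\end{eg}

\section{Double glide polynomials and positivity}

\subsection{The double bases}

\begin{thm}\label{thm:double}
There is a unique $R$-basis $\{\glide b(z;t)\}$ of $R[z_1,\ldots,z_n]$ such that $\chi_a(\glide b(z;t))=\delta_{a,b}$ for all $a$ and $b$. Likewise, there is a unique $\ZZ[y]$-basis $\{\slide b(x;y)\}$ of $\ZZ[y][x_1,\ldots,x_n]$ dual to the equivariant integrals over the $X(a)$.
\end{thm}

\begin{proof}
Let $M_d$ be the $R$-span of the finitely many monomials $z^b$ with $\ex(b)\le d$. We first check that $\chi_a$ vanishes on $M_d$ when $\ex(a)>d$. For $r\ge1$, the operation in Proposition~\ref{prop:push} kills $z_p^iz_{p+1}^j$ if $\max(i,j)<r$. Otherwise it returns a polynomial in $z_p$ of degree at most $\max(i,j)-r+1$. It thus lowers $\ex$ of every monomial by at least $r-1$. The operation for $a_p=0$ does not raise $\ex$, so the vanishing follows.

It remains to show that the $\chi_a$ with $\ex(a)\le d$ are a basis of the dual of $M_d$. Using the data of $b$, define
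$$f_b=\prod_{p=1}^n\ \prod_{u\in J_p\setminus\{w_p\}}(1-z_p/t_u).$$
This is a unit times $z^b$ plus a combination of proper divisors of $z^b$, so the $f_b$ with $\ex(b)\le d$ are a basis of $M_d$. Suppose that a slide word $w'$ is lexicographically smaller than $w(b)$, and first differs from it in position $p$. Then $w_p'\in J_p\setminus\{w_p\}$, so $f_b$ vanishes at $w'$. By Lemma~\ref{lem:tower} and localization on $Y(a)$, we get $\chi_a(f_b)=0$ for $a<_{\mathrm{lex}}b$.

For $a=b$ only the center contributes. There $\cI_b$ is trivial and $f_b$ equals the localization denominator $\prod(1-t_{w_p}/t_u)$, so $\chi_b(f_b)=1$. Hence the matrix $(\chi_a(f_b))$ is unitriangular. The cohomological argument is the same, with $f_b=\prod(x_p-y_u)$.
\end{proof}

We call these the \emph{double glide} and \emph{double slide polynomials}. By Theorem~\ref{thm:duality} they specialize to $\glide b(1-x;1)=\glide b^{(-1)}$ and $\slide b(x;0)=\slide b$. Put
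$$R_+=\NN\Bigl[\frac{t_2}{t_1}-1,\frac{t_3}{t_2}-1,\ldots\Bigr]\subset R.$$
The main result of this section is that the double glide polynomials multiply positively.

\begin{thm}\label{thm:positive}
For all $a$, $b$ and $b'$, the coefficient of $\glide a(z;t)$ in $\glide b(z;t)\,\glide{b'}(z;t)$ belongs to $(-1)^{|a|-|b|-|b'|}R_+$.
\end{thm}

\subsection{Moment polytopes}

Let $Z$ be a face with center $w$. Let $\gamma_1,\ldots,\gamma_d$ be the roots \eqref{eq:roots} of the coordinates that do not vanish on $Z$, and let $W_Z$ be their real span. We write points of the affine span of $P_Z(\lambda)$ as $w\lambda-\sum_i\xi_i\gamma_i$. By unimodularity, the lattice points are those with $\xi\in\ZZ^d$.

\begin{lem}\label{lem:down}
In the coordinates $\xi$, the polytope $P_Z(\lambda)$ is cut out by the inequalities $\xi_i\ge0$ together with inequalities $\langle\nu,\xi\rangle\le h$, where $\nu\in\NN^d$ and $h>0$.
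\end{lem}

\begin{proof}
It suffices to show that $P_Z(\lambda)$ lies in $\RR_{\ge0}^d$ and is closed under decreasing coordinates inside this orthant. This property passes to coordinate faces, convex hulls and Minkowski sums. So we may take $Z=X(a)$ and consider the generating points of a single summand in Fact~\ref{fact:orbit}.

These points are the sums $\varepsilon_{u_1}+\cdots+\varepsilon_{u_p}$ with distinct $u_i\in J_i$. Measured from $\varepsilon_{w_1}+\cdots+\varepsilon_{w_p}$, such a point has coordinate $1$ at $\gamma_{i,u_i}$ whenever $u_i\ne w_i$, and all other coordinates $0$. If $u_i\ne w_i$, then $a_i>0$, and $w_i$ belongs to no $J_j$ with $j\ne i$. We may therefore replace $u_i$ by $w_i$, which changes that coordinate to $0$ and preserves the others.
\end{proof}

We call the facets $\xi_i=0$ \emph{upper} and the remaining facets \emph{lower}, and use the same terms for the corresponding subvarieties. An upper facet has center $w$. A lower facet lies outside the cell of $w$, so its center is lexicographically smaller.

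For strict $\lambda$, let $\Psi_Z(\lambda)$ be the sum of $t^\mu$ over the lattice points $\mu$ of $P_Z(\lambda)$ which lie on no upper facet.

\begin{lem}\label{lem:count}
For strict $\lambda$ we have $\Psi_{X(a)}(\lambda)=(-1)^{|a|}\chi_a(z^\lambda)$.
\end{lem}

\begin{proof}
Adding $1$ to some entries of $\lambda$ leaves it weakly decreasing. So by Proposition~\ref{prop:ideal} the line bundle $(\cL^\lambda\otimes\cI_a)^{-1}$ is globally generated. Its polytope is obtained from $P_{X(a)}(\lambda)$ by moving each lower facet outward by lattice distance one. The interior lattice points of the enlarged polytope are exactly those counted by $\Psi_{X(a)}(\lambda)$.

On a complete toric variety, the inverse of a globally generated line bundle with full-dimensional polytope has cohomology only in top degree, with a weight basis indexed by the interior lattice points \cite[Theorem 9.2.7]{CLS}. This gives the result.
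\end{proof}

We now allow real translations of our polytopes. Shifting a polytope so that its boundary avoids the lattice is the device used by Beck--Sottile \cite{BeSo}.

\begin{defn}
A vector $v\in\ZZ^N+W_Z$ is \emph{generic for $Z$} if $v\notin\ZZ^N+W_F$ for every face $F\subsetneq Z$. For such $v$ and strict $\lambda$, put
$$\Theta_{Z,v}(\lambda)=\sum_{\mu\in\ZZ^N\cap(v+P_Z(\lambda))}t^\mu.$$
A vector $v\in\RR^N$ is \emph{admissible} if $v_1+\cdots+v_N=0$ and $v_{i+1}+\cdots+v_N>-1$ for all $i$.
\end{defn}

For generic $v$, no lattice point lies on the relative boundary of $v+P_Z(\lambda)$. The function $\Theta_{Z,v}$ is therefore unchanged by a small displacement of $v$ along $W_Z$. By Lemma~\ref{lem:down}, for all sufficiently small $\epsilon>0$ the vector $v_Z=-\epsilon\sum_i\gamma_i$ is admissible and generic for $Z$, and
\begin{equation}\label{eq:psi}
\Theta_{Z,v_Z}=\Psi_Z.
\end{equation}
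The bound on $\epsilon$ depends only on the normal fan, and not on $\lambda$.

Each $\gamma_i$ has the form $\varepsilon_k-\varepsilon_j$ with $k>j$. Consequently $t^{\gamma_i}-1\in R_+$, and adding a nonnegative multiple of $\gamma_i$ preserves admissibility. If $v$ is admissible and integral, then $t^v=\prod_i(t_{i+1}/t_i)^{v_{i+1}+\cdots+v_N}$ lies in $R_+$.

\begin{prop}\label{prop:straighten}
Let $Z$ be a face, and let $v$ be admissible and generic for $Z$. As a function of $\lambda$, $\Theta_{Z,v}$ is an $R_+$-linear combination of the $\Psi_{X(b)}$ with $b\in\mathcal A$.
\end{prop}

\begin{proof}
We begin with a wall-crossing formula. Let $v'$ be generic for $Z$ with $v'-v\in\sum_i\RR_{\ge0}\gamma_i$. After a small common displacement of $v$ and $v'$ along $W_Z$, the segment $[v,v']$ misses $\ZZ^N+W_G$ for every face $G$ of codimension at least two in $Z$. As we translate $P_Z(\lambda)$ along this segment, lattice points cross its boundary only in the relative interiors of facets. By Lemma~\ref{lem:down} they enter through upper facets and leave through lower facets. Hence
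\begin{equation}\label{eq:wall}
\Theta_{Z,v'}-\Theta_{Z,v}=\sum_{F\text{ upper}}\ \sum_u\Theta_{F,u}-\sum_{F\text{ lower}}\ \sum_u\Theta_{F,u},
\end{equation}
where $u$ runs over the finite set $[v,v']\cap(\ZZ^N+W_F)$. This set does not depend on $\lambda$, and each of its points is admissible and generic for $F$.

Let $\mathcal K$ be the set of $R_+$-linear combinations of the $\Psi_{X(b)}$. We induct on the center $w$ of $Z$ in lexicographic order. Thus we may assume that the sum over lower facets in \eqref{eq:wall} lies in $\mathcal K$, for every face with center $w$.

We first show that $\Psi_Z\in\mathcal K$ for all such faces, by descending induction on $\dim Z$. This is clear if $Z$ is the closure of the whole cell. Otherwise $Z$ is an upper facet of a face $Z'$ having one additional root $\gamma$. Apply \eqref{eq:wall} to $Z'$ and the segment from $v_{Z'}$ to $v_{Z'}+\gamma$. All upper facets other than $Z$ are parallel to this segment and contribute nothing. The facet $Z$ contributes a single term, with $u$ arbitrarily close to $v_Z$. By \eqref{eq:psi} we obtain
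$$\Psi_Z=(t^\gamma-1)\Psi_{Z'}+\sum_{F\text{ lower}}\ \sum_u\Theta_{F,u}\in\mathcal K.$$

Now let $v$ be as in the statement. By genericity we can write $v=v_0-\sum_is_i\gamma_i$ with $v_0\in\ZZ^N$ and $0<s_i<1$. Then $v_0$ is admissible, so $t^{v_0}\in R_+$. Take $\epsilon$ smaller than every $s_i$ and apply \eqref{eq:wall} with $v'=v_0+v_Z$. Along this segment the coefficient of each $\gamma_i$ stays strictly between $-1$ and $0$. By unimodularity no upper facet contributes, so
$$\Theta_{Z,v}=t^{v_0}\Psi_Z+\sum_{F\text{ lower}}\ \sum_u\Theta_{F,u}\in\mathcal K.\qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm:positive}}

The remaining ingredient is a lattice-point form of the fan displacement rule of Fulton--Sturmfels \cite{FS97}.

\begin{lem}\label{lem:split}
Let $Z$ be a face. There are finitely many quadruples $(F,u,G,u')$, with $u$ and $u'$ admissible and generic for the faces $F$ and $G$ respectively, such that for all strict $\lambda$ and $\lambda'$,
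$$\Psi_Z(\lambda+\lambda')=\sum\Theta_{F,u}(\lambda)\,\Theta_{G,u'}(\lambda').$$
\end{lem}

\begin{proof}
We have $P_Z(\lambda+\lambda')=P_Z(\lambda)+P_Z(\lambda')$. Lifting the first summand by a generic linear functional $\eta$ on $W_Z$ gives a regular mixed subdivision of this sum \cite{HS95}. Its cells are the $P_F(\lambda)+P_G(\lambda')$ for which $\eta$ is a difference of relatively interior points of the normal cones of $F$ and $G$. This condition does not involve $\lambda$ or $\lambda'$, and it forces $W_F\cap W_G=0$ because $\eta$ is generic. So the maximal cells satisfy $W_Z=W_F\oplus W_G$. By unimodularity, the lattices of integer points split in the same way.

Choose $v\in W_Z$ near $v_Z$, so that $\Psi_Z=\Theta_{Z,v}$. For each maximal cell write $v=u+u'$ with $u\in W_F$ and $u'\in W_G$. If $\epsilon$ is small and $v$ is general, then all the $u$ and $u'$ are admissible and generic.

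The splitting of lattices shows that each lattice point of $v+P_F(\lambda)+P_G(\lambda')$ is uniquely the sum of a lattice point of $u+P_F(\lambda)$ and one of $u'+P_G(\lambda')$. Both summands are relatively interior by genericity, so the point lies in only one translated cell. Summing over the maximal cells proves the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Choose $N$ so that $a\in\mathcal A$. Apply Lemma~\ref{lem:split} to $X(a)$, expand each factor by Proposition~\ref{prop:straighten}, and use Lemma~\ref{lem:count}. This yields elements $c^a_{b,b'}\in R_+$, indexed by $b,b'\in\mathcal A$, such that
\begin{equation}\label{eq:coprod}
\chi_a(fg)=\sum_{b,b'}(-1)^{|a|-|b|-|b'|}\,c^a_{b,b'}\,\chi_b(f)\,\chi_{b'}(g)
\end{equation}
whenever $f=z^\lambda$ and $g=z^{\lambda'}$ with $\lambda$ and $\lambda'$ strict.

By localization, both sides of \eqref{eq:coprod} are bilinear forms, over the fraction field of $R$, in the restrictions of $f$ and $g$ to the fixed points. The maps $\lambda\mapsto t^{w\lambda}$ are distinct characters of the semigroup of strict vectors, and hence are linearly independent. So the restrictions of the $z^\lambda$ span all functions on the fixed points, and \eqref{eq:coprod} holds for arbitrary $f$ and $g$. Taking $f$ and $g$ to be double glide polynomials completes the proof.
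\end{proof}

Setting $t_i=1$ recovers the sign alternation of products of the $\glide b^{(-1)}$, proved in \cite{PS19} by a shuffle rule. Our argument computes the equivariant coefficients by a subtraction-free recursion, but it does not give a closed formula of that kind.

\subsection{Positive expansions}

For a word $w$, let $\mathfrak G_w(z;t)$ and $\mathfrak S_w(x;y)$ be the double Grothendieck and double Schubert polynomials. For all large $N$ they represent the equivariant classes dual to $[\cI^w]$ and $[X^w]$. In our conventions $\mathfrak G_{s_1}=1-z_1/t_1$ and $\mathfrak S_{s_1}=x_1-y_1$.

\begin{fact}[{\cite[Theorem 4.1]{AGM}}]\label{fact:agm}
Let $Y\subset\Fl$ be a $T$-stable subvariety with rational singularities. Let $\partial$ be a $T$-stable Cohen--Macaulay effective divisor on $Y$ that supports an ample line bundle. Then the coefficient of $[\cI^w]$ in $[\mathcal O_Y(-\partial)]\in K_T(\Fl)$ belongs to $(-1)^{\dim Y-\ell(w)}R_+$.
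\end{fact}

The cited theorem gives the signs of the Taylor coefficients in the variables $t_{i+1}/t_i-1$. A Laurent polynomial in the $t_{i+1}/t_i$ with nonnegative Taylor coefficients has only finitely many nonzero ones, by Pringsheim's theorem, so this agrees with the form stated here.

\begin{cor}\label{cor:groth}
The coefficient of $\glide a(z;t)$ in $\mathfrak G_w(z;t)$ belongs to $(-1)^{|a|-\ell(w)}R_+$.
\end{cor}

\begin{proof}
This coefficient is $\chi_a(\mathfrak G_w)$, which is also the coefficient of $[\cI^w]$ in $[\cI_a]$. The boundary of $X(a)$ is Cartier by Proposition~\ref{prop:ideal}, and hence Cohen--Macaulay. It is also the support of the ample divisor $\Pl_{w(a)}=0$. So Fact~\ref{fact:agm} applies.
\end{proof}

\begin{cor}
Products of double slide polynomials, and double Schubert polynomials, expand in the double slide basis with coefficients in $\NN[y_2-y_1,y_3-y_2,\ldots]$.
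\end{cor}

\begin{proof}
Filter $R[z_1,\ldots,z_n]$ by powers of the ideal generated by the $1-z_p$ and the $1-t_i$, and identify their initial forms with $x_p$ and $y_i$. By Proposition~\ref{prop:push}, $\chi_a$ lowers the filtration by $|a|$ and induces the equivariant integral over $X(a)$ on the associated graded ring.

Let $g$ be the initial form of $\glide b(z;t)$, of degree $d$. Its integral over $X(a)$ is the degree $d-|a|$ part of $\delta_{a,b}$. These integrals are not all zero by Theorem~\ref{thm:double}, so $d=|b|$ and $g=\slide b(x;y)$. The initial form of $\mathfrak G_w$ is $\mathfrak S_w$, and that of $t_{i+1}/t_i-1$ is $-(y_{i+1}-y_i)$. The result now follows by taking the parts of degree $|b|+|b'|-|a|$ in Theorem~\ref{thm:positive} and of degree $\ell(w)-|a|$ in Corollary~\ref{cor:groth}.
\end{proof}

\begin{eg}
Let $n=3$. Some double slide polynomials are
\begin{gather*}
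\slide{100}=x_1-y_1,\qquad\slide{200}=(x_1-y_1)(x_1-y_2),\qquad\slide{101}=(x_1-y_1)(x_2+x_3-y_1-y_3),\\
\slide{300}=(x_1-y_5)\,\slide{200},\qquad\slide{201}=(x_2+x_3-y_2-y_3)\,\slide{200}.
\end{gather*}
They satisfy
$$\slide{100}\,\slide{101}=\slide{201}+(y_2-y_1)(\slide{101}+\slide{200}),\qquad\mathfrak S_{4123}(x;y)=\slide{300}+(y_5-y_3)\,\slide{200}.$$
The variable $y_5$ here is $y_{n+2}$. Unlike their specializations at $y=0$, the double polynomials depend on $n$.
\end{eg}

\end{document}
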